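\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\grM}{\mathfrak M}
\newcommand{\grN}{\mathfrak N}
\newcommand{\grV}{\mathfrak V}
\newcommand{\grS}{\mathfrak S}
\newcommand{\grJ}{\mathfrak J}
\newcommand{\balp}{{\boldsymbol\alpha}}
\newcommand{\bbet}{{\boldsymbol\beta}}
\newcommand{\brho}{{\boldsymbol\rho}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Diagonal cubic forms and Schur's test]{Systems of diagonal cubic forms\\ and Schur's test}
\author{Claude}
\date{Autonomous unpublished manuscript}

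\begin{abstract}
Br\"udern and Wooley proved the Hasse principle for $r$ diagonal cubic equations in more than $6r$ variables, when the coefficients are in general position. We give a short proof. Their linked block matrices and complification process are replaced by a single induction concerning positive definite functions of one variable, followed by Schur's test.
\end{abstract}

\maketitle

\section{Introduction}

Davenport and Lewis \cite{DL1966,DL1969} brought the circle method to bear on systems
\begin{equation}\label{system}
\sum_{j=1}^s c_{ij}x_j^3=0\qquad(1\le i\le r),
\end{equation}
where $C=(c_{ij})$ is an integral $r\times s$ matrix. Let $N(P)$ be the number of integral solutions in $[-P,P]^s$. The expected main term has order $P^{s-3r}$, while square-root cancellation leaves an error of order $P^{s/2}$. Thus $s>6r$ is the natural limit of the method. Br\"udern and Wooley \cite{BW2016} reached this limit, and our purpose is to give a simpler proof of their theorem.

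\begin{theorem}\label{main}
Let $r\ge1$ and $s>6r$. Assume that every $r\times r$ submatrix of $C$ is non-singular, and that \eqref{system} has a non-zero solution over $\Q_p$ for each prime $p$. Then $N(P)\gg P^{s-3r}$. In particular, the system has infinitely many primitive integral solutions.
\end{theorem}

Baker \cite{Bak1989} had settled the case $r=1$, and Br\"udern and Wooley \cite{BW2007} the case $r=2$. For general $r$, Br\"udern and Cook \cite{BC1992} needed $s>7r$, and the method of \cite{BW2002} needs $s\ge6r+3$. The difficulty at $s=6r+1$ is that the available bound for the sixth moment of a smooth cubic Weyl sum loses slightly less than $P^{1/4}$. Weyl's inequality can repay this loss once, but not $r$ times.

In \cite{BW2016} the difficulty is overcome by \emph{complification}. Repeated use of Schwarz's inequality produces arbitrarily large systems with linked block matrices, and these are estimated by an induction on five parameters, with a division into cases. The later versions of the argument in \cite{BW2016b} and \cite{Bra2017}, which treat other systems as well, retain both the block matrices and the recursion.

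We prove instead the inequality
\begin{equation}\label{key}
\oint u(\lambda)u(\mu)\,|f(\lambda_1)\cdots f(\lambda_{3r-3})|^2\dd\balp
\ll P^{3r-3+\eps}\int_0^1u(\theta)^2\dd\theta .
\end{equation}
Here $f$ is the cubic Weyl sum, $\lambda,\mu,\lambda_j$ are linear forms in $r$ variables in general position, and $u$ is any non-negative continuous function of period $1$. This is a bound for the norm of a positive operator. The operator preserves the cone of non-negative functions $v$ having non-negative Fourier coefficients. Our main observation is that, on this cone, it increases the quantity
\[
\int_0^1v(\theta)\dd\theta+P^{-1}v(0)
\]
by a factor of at most $O(P^\eps)$. A geometric series then supplies a weight for Schur's test, and \eqref{key} follows. No system of more than $r$ equations has to be considered.

Several ingredients are borrowed. The alternate use of one and two Weyl differencing steps comes from \cite{BW2002}. The choice of generating functions and the outline of the Hardy-Littlewood dissection come from \cite{BW2016}, whose large systems may be viewed as encoding high powers of an operator of the above kind. Schur's test originates in \cite{Sch1911}, and the construction of a weight by summing iterates is a device associated with Gagliardo \cite{Gag1965} and Rubio de Francia \cite{Rub1984}.

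The observation above is proved in \S2, and \eqref{key} is deduced in \S3. For these steps the only arithmetic input is the divisor bound. We apply the circle method in \S4. Besides standard estimates for individual exponential sums, we quote only the two one-dimensional moment bounds stated in Lemma \ref{moments}. The first is also used in \cite{BW2016}. The second lets us include $r=1$ without appeal to Baker's theorem, and can be avoided when $r\ge2$.

Throughout, $P$ is large, $e(z)=e^{2\pi iz}$ and $\T=\R/\Z$. The symbol $\oint$ denotes integration over the whole of the relevant torus $\T^k$, and $\widehat v$ denotes the Fourier coefficients of $v$. Estimates involving $\eps$ hold for every $\eps>0$. Implicit constants may depend on $\eps$, on fixed exponents and on the linear forms involved, but never on the functions called $u$ and $v$. Linear forms have integral coefficients, and we often write $v(\lambda)$ for $v(\lambda(\balp))$. Forms in $r$ variables are \emph{in general position} if any $r$ or fewer of them are linearly independent. We shall often use the inequality
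\begin{equation}\label{trivial}
z_1\cdots z_k\le z_1^k+\dots+z_k^k\qquad(z_1,\dots,z_k\ge0).
\end{equation}

\section{Auxiliary estimates}

Call a trigonometric polynomial on $\T^k$ \emph{doubly positive} if its values and its Fourier coefficients are all non-negative. This property is preserved by sums, products and integral linear substitutions. Let $\cC$ be the set of doubly positive trigonometric polynomials on $\T$. For $v\in\cC$ put
\[
\|v\|=\widehat v(0)+P^{-1}v(0),
\]
and note that
\begin{equation}\label{sup}
0\le v(\theta)\le\sum_{h\in\Z}\widehat v(h)=v(0)\le P\|v\|.
\end{equation}
Define
\[
f(\theta)=\sum_{|x|\le P}e(\theta x^3)\qquad\text{and}\qquad F(\theta)=P^{-1}|f(\theta)|^2,
\]
so that $F\in\cC$. We begin with a weighted form of the first steps of Hua's lemma.

\begin{lemma}\label{hua}
For $v\in\cC$ one has
\[
\oint Fv\dd\theta\ll P^\eps\|v\|\qquad\text{and}\qquad
\oint F^kv\dd\theta\ll P^{1+\eps}\|v\|\quad(k=1,2,3).
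\]
\end{lemma}

\begin{proof}
We have $\widehat F(0)\ll1$. For $h\ne0$, the divisor bound applied to $x^3-y^3=h$ gives $\widehat F(h)\ll P^{\eps-1}$. Hence, by \eqref{sup},
\[
\oint Fv\dd\theta=\sum_h\widehat F(h)\widehat v(-h)\ll\widehat v(0)+P^{\eps-1}v(0)\le P^\eps\|v\|.
\]
Next write $|f(\theta)|^2=\sum_d\sum_xe(\theta((x+d)^3-x^3))$. Cauchy's inequality in $d$ gives
\[
F(\theta)^2\ll P^{-1}\sum_{d,x,y}e\bigl(3d(x-y)(x+y+d)\theta\bigr),
\]
where $x,y,x+d,y+d$ lie in $[-P,P]$. The product $3d(x-y)(x+y+d)$ vanishes for $O(P^2)$ triples, and takes each non-zero value $O(P^\eps)$ times. Multiplying by $v\ge0$ and integrating, we obtain
\[
\oint F^2v\dd\theta\ll P\widehat v(0)+P^{\eps-1}v(0).
\]
This settles $k=2$. For $k=3$, replace $v$ here by $Fv\in\cC$. The mean of $Fv$ is $O(P^\eps\|v\|)$, as already shown, and its value at $0$ is $O(P^2\|v\|)$.
\end{proof}

Let $\Phi$ be a doubly positive trigonometric polynomial on $\T^r$, and let $\mu(\balp)=\mathbf b\cdot\balp$ be a non-zero linear form. The \emph{marginal} of $\Phi$ along $\mu$ is
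\[
\mu_*\Phi(\theta)=\sum_{h\in\Z}\widehat\Phi(h\mathbf b)e(h\theta).
\]
For every continuous function $u$ on $\T$ one has
\begin{equation}\label{marginal}
\oint u(\mu(\balp))\,\Phi(\balp)\dd\balp=\oint u(\theta)\,\mu_*\Phi(\theta)\dd\theta .
\end{equation}
Indeed, this is clear when $u$ is a character, and follows in general by uniform approximation. Taking $u\ge0$ shows that $\mu_*\Phi\ge0$, so $\mu_*\Phi\in\cC$. The next lemma is the main step of the paper.

\begin{lemma}\label{step}
Let $r\ge1$ and $0\le n\le3r-3$, and let $\lambda_0,\dots,\lambda_n,\mu$ be linear forms in $r$ variables in general position. For $v\in\cC$ put
\[
\Phi=v(\lambda_0)F(\lambda_1)\cdots F(\lambda_n).
\]
Then $\|\mu_*\Phi\|\ll P^\eps\|v\|$.
\end{lemma}

\begin{proof}
The mean of $\mu_*\Phi$ equals that of $\Phi$, so we must show that
\begin{equation}\label{two}
\oint\Phi\dd\balp\ll P^\eps\|v\|\qquad\text{and}\qquad\mu_*\Phi(0)\ll P^{1+\eps}\|v\|.
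\end{equation}
We use induction on $n$, for all $r$ at once. If $n=0$, the mean of $\Phi$ is $\widehat v(0)$, and $\mu_*\Phi(0)\le\Phi(\mathbf 0)=v(0)$ because $\widehat\Phi\ge0$. Suppose then that $n\ge1$, whence $r\ge2$.

Let $\Psi$ be the product $\Phi$ with its last factor omitted. By \eqref{marginal}, Lemma \ref{hua} and the inductive hypothesis,
\[
\oint\Phi\dd\balp=\oint F\cdot(\lambda_n)_*\Psi\dd\theta\ll P^\eps\|(\lambda_n)_*\Psi\|\ll P^{2\eps}\|v\|.
\]
This is the first bound in \eqref{two}.

For the second, write $\mu(\balp)=\mathbf b\cdot\balp$, and choose an integral $r\times(r-1)$ matrix $B$ whose columns span the hyperplane $\mu=0$ in $\R^r$. Since $B^{\mathrm T}\mathbf b=\mathbf 0$ and $\widehat\Phi\ge0$, we have
\[
\mu_*\Phi(0)=\sum_h\widehat\Phi(h\mathbf b)\le\sum_{B^{\mathrm T}\mathbf m=\mathbf 0}\widehat\Phi(\mathbf m)=\oint\Phi(B\bbet)\dd\bbet .
\]
The forms $\lambda_j'(\bbet)=\lambda_j(B\bbet)$ in $r-1$ variables are in general position, because a relation among at most $r-1$ of them would give a relation among the corresponding $\lambda_j$ and $\mu$. Put $k=\min\{n,3\}$ and
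\[
\Psi'=v(\lambda_0')F(\lambda_1')\cdots F(\lambda_{n-k}').
\]
Apply \eqref{trivial} to the last $k$ factors of $\Phi(B\bbet)$. Then \eqref{marginal} and Lemma \ref{hua} give
\[
\mu_*\Phi(0)\le\sum_{j=n-k+1}^n\oint F^k\cdot(\lambda_j')_*\Psi'\dd\theta
\ll P^{1+\eps}\sum_{j=n-k+1}^n\|(\lambda_j')_*\Psi'\|.
\]
Since $n-k=\max\{0,n-3\}\le3(r-1)-3$, the inductive hypothesis bounds each term of the last sum by $O(P^\eps\|v\|)$. This proves the second bound in \eqref{two}.
\end{proof}

\section{Schur's test}

We now pass from the cone $\cC$ to arbitrary non-negative functions, and so prove \eqref{key}.

\begin{theorem}\label{schur}
Let $r\ge1$, let $\lambda,\mu,\lambda_1,\dots,\lambda_{3r-3}$ be linear forms in $r$ variables in general position, and put $K=F(\lambda_1)\cdots F(\lambda_{3r-3})$. Then every continuous function $u\ge0$ on $\T$ satisfies
\[
\oint u(\lambda)u(\mu)K\dd\balp\ll P^\eps\oint u^2\dd\theta .
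\]
\end{theorem}

\begin{proof}
Define $T:\cC\to\cC$ by
\[
Tv=\mu_*\bigl(v(\lambda)K\bigr)+\lambda_*\bigl(v(\mu)K\bigr).
\]
By Lemma \ref{step}, there is a positive number $\Lambda\ll P^\eps$ such that $\|Tv\|\le\Lambda\|v\|$ for all $v\in\cC$. Put $v_0=1$ and $v_{m+1}=(2\Lambda)^{-1}Tv_m$. Then $\|v_m\|\le2^{1-m}$, so by \eqref{sup} the series $w=\sum_{m\ge0}v_m$ converges uniformly. Thus $w$ is continuous and $w\ge1$, and moreover
\[
\sum_{m\ge0}Tv_m=2\Lambda(w-1)\le2\Lambda w.
\]
The arithmetic-geometric mean inequality and \eqref{marginal} now yield
\begin{align*}
2\oint u(\lambda)u(\mu)K\dd\balp
&\le\oint\Bigl(\frac{u(\mu)^2}{w(\mu)}\,w(\lambda)+\frac{u(\lambda)^2}{w(\lambda)}\,w(\mu)\Bigr)K\dd\balp\\
&=\sum_{m\ge0}\oint\frac{u^2}{w}\,Tv_m\dd\theta\le2\Lambda\oint u^2\dd\theta .\qedhere
\end{align*}
\end{proof}

We apply this to a smooth Weyl sum. For $\eta>0$, let $\mathcal A$ be the set of non-zero integers in $[-P,P]$ with no prime factor exceeding $P^\eta$, and put
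\[
g(\theta)=\sum_{x\in\mathcal A}e(\theta x^3).
\]

\begin{lemma}\label{moments}
There are positive numbers $\eta$ and $\tau$ for which
\[
\oint|g|^6\dd\theta\ll P^{13/4-\tau}\qquad\text{and}\qquad\oint|g|^t\dd\theta\ll P^{t-3}\quad(t\ge7.691).
\]
\end{lemma}

\begin{proof}
For the sum over positive $x\in\mathcal A$, and sufficiently small $\eta$, these bounds are due to Wooley \cite[Theorem 1.2]{Woo2000} and to Br\"udern and Wooley \cite[Theorem 2]{BW2001}, respectively. Both are sharpened in \cite[Theorems 1.2 and 1.4]{Woo2015}. The sixth moment bound is known even with two of the six variables freed from the smoothness condition, which can only increase the number of solutions counted. Our $g$ is twice the real part of the sum over positive $x$.
\end{proof}

We fix $\eta$ and $\tau$ as in this lemma.

\begin{corollary}\label{mean}
For linear forms as in Theorem \ref{schur}, one has
\[
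\oint|g(\lambda)g(\mu)|^3\,|f(\lambda_1)\cdots f(\lambda_{3r-3})|^2\dd\balp\ll P^{3r+1/4-\tau+\eps}.
\]
\end{corollary}

\begin{proof}
Take $u=|g|^3$ in Theorem \ref{schur}, and recall that $|f|^2=PF$.
\end{proof}

This is the estimate to which \S\S2 and 3 of \cite{BW2016} are devoted.

\section{The Hardy-Littlewood method}

The rest of the argument is of a standard kind. Assume the hypotheses of Theorem \ref{main}. The forms $\gamma_j(\balp)=\sum_ic_{ij}\alpha_i$ $(1\le j\le s)$ are then in general position. Put
\[
G(\balp)=g(\gamma_1)\cdots g(\gamma_6)f(\gamma_7)\cdots f(\gamma_s).
\]
This function is real, and by orthogonality $N(P)\ge\oint G\dd\balp$.

For $\rho=a/q\in\Q/\Z$ and $\beta\in\R$, define
\[
S(\rho)=q^{-1}\sum_{x=1}^qe(\rho x^3)\qquad\text{and}\qquad I(\beta)=\int_{-1}^1e(\beta x^3)\dd x .
\]
By the Chinese remainder theorem, $S(\rho+\rho')=S(\rho)S(\rho')$ when $\rho$ and $\rho'$ have coprime orders. For fractions in lowest terms and primes $p$, one has
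\begin{equation}\label{gauss}
S(a/q)\ll q^{-1/3},\qquad S(a/p^l)\ll p^{-l/2}\quad(l=1,2),
\end{equation}
and also $I(\beta)\ll(1+|\beta|)^{-1/3}$; see \cite[Theorems 4.2 and 7.3, Lemmata 4.3 and 4.4]{Vau1997}.

Let $\grM\subset\T$ be the set of points $a/q+\beta P^{-3}$ with $(a,q)=1$, $1\le q\le P$ and $|\beta|\le P/(6q)$. At such a point, \cite[Theorem 4.1]{Vau1997} gives
\begin{equation}\label{fmajor}
f(a/q+\beta P^{-3})=PS(a/q)I(\beta)+O(P^{1/2+\eps}).
\end{equation}
Dirichlet's theorem and Weyl's inequality \cite[Lemma 2.4]{Vau1997} give
\begin{equation}\label{weyl}
f(\theta)\ll P^{3/4+\eps}\qquad(\theta\notin\grM).
\end{equation}
For $g$ we need only a qualitative approximation. There is a constant $c_\eta>0$ such that, for fixed $\rho\in\Q/\Z$ and uniformly for bounded $\beta$,
\begin{equation}\label{gmajor}
g(\rho+\beta P^{-3})=c_\eta PS(\rho)I(\beta)+o(P);
\end{equation}
see \cite[Lemma 5.4]{Vau1989} or \cite[Lemma 8.5]{Woo1991}.

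Finally, let $\grN_k(Q)\subset\T^k$ be the set of points $\brho+\bbet P^{-3}$ in which $\brho\in(\Q/\Z)^k$ has order at most $Q$ and $\bbet\in[-Q,Q]^k$. Implicit constants below are independent of the parameters $Q$ and $Y$.

\begin{lemma}\label{onedim}
If $t>4$, then $\sum_{\rho\in\Q/\Z}|S(\rho)|^t$ and $\int_\R|I(\beta)|^t\dd\beta$ converge, and
\[
\int_\grM|f|^t\dd\theta\ll P^{t-3}.
\]
If $t\ge9/2$ and $1\le Y\le P$, then
\[
\int_{\grM\setminus\grN_1(Y)}|f|^t\dd\theta\ll P^{t-3}Y^{-1/12}.
\]
\end{lemma}

\begin{proof}
The integral of $|I|^t$ converges since $t>3$. By \eqref{gauss}, the series is an Euler product with factors $1+O(p^{1-t/2}+p^{3-t})$, so it converges too. As $\grM$ has measure $O(P^{-1})$, it follows from \eqref{fmajor} that
\[
\int_\grM|f|^t\dd\theta\ll P^{t-3}+P^{t/2-1+\eps}\ll P^{t-3}.
\]
On $\grM\setminus\grN_1(Y)$ one has $q>Y$ or $|\beta|>Y$, and hence $f\ll PY^{-1/3}$. For the last assertion, use this on a factor $|f|^{1/4}$ and apply the preceding bound with exponent $t-1/4$.
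\end{proof}

We first evaluate the contribution of the narrow arcs.

\begin{lemma}\label{major}
There is a constant $\Delta>0$ such that
\[
\lim_{Q\to\infty}\,\lim_{P\to\infty}P^{3r-s}\int_{\grN_r(Q)}G\dd\balp=\Delta .
\]
\end{lemma}

\begin{proof}
Put $A(\brho)=\prod_jS(\gamma_j(\brho))$ and $V(\bbet)=\prod_jI(\gamma_j(\bbet))$, and define
\[
\grS=\sum_{\brho\in(\Q/\Z)^r}A(\brho)\qquad\text{and}\qquad\grJ=\int_{\R^r}V(\bbet)\dd\bbet .
\]
A product of $s$ non-negative numbers is at most the $(s/r)$-th power of the product of the $r$ largest. Any $r$ of the $\gamma_j$ define an automorphism of $\R^r$, and an endomorphism of $(\Q/\Z)^r$ with finite kernel. Hence
\[
\sum_\brho|A(\brho)|\ll\Bigl(\sum_\rho|S(\rho)|^{s/r}\Bigr)^r,\qquad
\int_{\R^r}|V|\dd\bbet\ll\Bigl(\int_\R|I|^{s/r}\dd\beta\Bigr)^r,
\]
and both are finite by Lemma \ref{onedim}. For fixed $Q$ and large $P$, the boxes forming $\grN_r(Q)$ are disjoint. On each of them, \eqref{fmajor} and \eqref{gmajor} show that $P^{-s}G(\brho+\bbet P^{-3})$ tends uniformly to $c_\eta^6A(\brho)V(\bbet)$. The double limit therefore equals $c_\eta^6\grS\grJ$, and it remains to show that $\grJ$ and $\grS$ are positive.

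Let $\nu$ be the image of Lebesgue measure on $[-1,1]^s$ under $\mathbf x\mapsto C\mathbf y$, where $y_j=x_j^3$. Its Fourier transform $V$ is integrable, so $\nu$ has a continuous density, with value $\grJ$ at the origin. Since $\mathrm dy_j\le3\dd x_j$ and $C$ has rank $r$, for small $\sigma>0$ we have
\[
\nu([-\sigma,\sigma]^r)\ge3^{-s}\operatorname{vol}\{\mathbf y\in[-1,1]^s:C\mathbf y\in[-\sigma,\sigma]^r\}\gg\sigma^r .
\]
Thus $\grJ>0$.

Let $\chi_p$ be the sum of $A(\brho)$ over the $\brho$ whose order is a power of $p$, including $\brho=\mathbf 0$. Then $\grS=\prod_p\chi_p$ and $\sum_p|\chi_p-1|<\infty$, so it suffices to prove that each $\chi_p$ is positive. By orthogonality,
\[
\chi_p=\lim_{k\to\infty}p^{-k(s-r)}M(p^k),
\]
where $M(p^k)$ counts the solutions of \eqref{system} modulo $p^k$. Take a non-zero solution $\mathbf z\in\Z_p^s$. The columns of $C$ for which $z_j\ne0$ are linearly dependent, so there are more than $r$ of them, and we may suppose that $z_1\cdots z_r\ne0$. Write \eqref{system} in the equivalent form
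\[
x_i^3=\sum_{j>r}d_{ij}x_j^3\qquad(1\le i\le r),
\]
with $d_{ij}\in\Q$. By Hensel's lemma, the cubes of non-zero $p$-adic integers form an open subset of $\Q_p$. Hence, for some $m$, every choice of $x_j\equiv z_j\pmod{p^m}$ $(j>r)$ extends to a solution in $\Z_p^s$. It follows that $M(p^k)\ge p^{(k-m)(s-r)}$ for $k\ge m$, and so $\chi_p>0$.
\end{proof}

Let $\grV$ be the set of $\balp\in\T^r$ such that $\gamma_j(\balp)\in\grM$ for all $j\ge7$. One application of H\"older's inequality prunes $\grV$ to the narrow arcs.

\begin{lemma}\label{prune}
There is a constant $\delta>0$ such that, if $Q$ is large and $P\ge Q$, then
\[
\int_{\grV\setminus\grN_r(Q)}|G|\dd\balp\ll P^{s-3r}Q^{-\delta}.
\]
\end{lemma}

\begin{proof}
We use a familiar inequality of Brascamp-Lieb type (compare \cite{Bar1998}). If $\phi_1,\dots,\phi_s\ge0$ are bounded measurable functions on $\T$, and the exponents $t_j\ge1$ satisfy $\sum_j1/t_j=r$, then
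\begin{equation}\label{holder}
\oint\prod_{j=1}^s\phi_j(\gamma_j)\dd\balp\le\prod_{j=1}^s\Bigl(\oint\phi_j^{t_j}\dd\theta\Bigr)^{1/t_j}.
\end{equation}
To see this, note that the vertices of the polytope $\{\mathbf x\in[0,1]^s:\sum_jx_j=r\}$ are the indicator vectors of the $r$-element sets $J\subset\{1,\dots,s\}$. So there are weights $\omega_J\ge0$, with sum $1$, such that $1/t_j=\sum_{J\ni j}\omega_J$. The integrand is then $\prod_J\bigl(\prod_{j\in J}\phi_j(\gamma_j)^{t_j}\bigr)^{\omega_J}$. Each map $\balp\mapsto(\gamma_j)_{j\in J}$ is a surjective endomorphism of $\T^r$, and so preserves measure. Thus \eqref{holder} follows from H\"older's inequality.

Let $D$ be the non-singular matrix with $D\balp=(\gamma_7,\dots,\gamma_{r+6})^{\mathrm T}$. If these $r$ forms all lie in $\grN_1(Y)$, where $Y\ge1$, then on lifting $\balp$ to $\R^r$ we have $D\balp=\mathbf a/q+\bbet P^{-3}$ with $\mathbf a\in\Z^r$, $q\le Y^r$ and $\bbet\in[-Y,Y]^r$. Multiplying by $D^{-1}$ gives $\balp\in\grN_r(\kappa Y^r)$, where $\kappa\ge1$ depends only on $D$. Take $Y=(Q/\kappa)^{1/r}$. Then each $\balp\in\grV\setminus\grN_r(Q)$ has $\gamma_l(\balp)\in\grM\setminus\grN_1(Y)$ for some $l\ge7$.

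For each such $l$, apply \eqref{holder} with $\phi_j=|g|$ for $j\le6$, with $\phi_l=|f|\mathbf 1_{\grM\setminus\grN_1(Y)}$, and with $\phi_j=|f|\mathbf 1_\grM$ otherwise. Take $t_j=54/7>7.691$ for $j\le6$, and for $j\ge7$ take
\[
t_j=t=\frac{s-6}{r-7/9}\ge\frac{6r-5}{r-7/9}\ge\frac92 .
\]
Then $\sum_j1/t_j=r$. By Lemmata \ref{moments} and \ref{onedim}, the $j$-th factor on the right of \eqref{holder} is $O(P^{1-3/t_j})$, with an additional factor $Y^{-1/(12t)}$ when $j=l$. The lemma follows with $\delta=1/(12rt)$.
\end{proof}

The minor arcs are handled by Corollary \ref{mean}.

\begin{lemma}\label{minor}
One has
\[
\int_{\T^r\setminus\grV}|G|\dd\balp\ll P^{s-3r-\tau/2}.
\]
\end{lemma}

\begin{proof}
It suffices to treat the set on which $\gamma_l\notin\grM$, for a given $l\ge7$. Bound $f(\gamma_l)$ by \eqref{weyl}. From the other $s-7$ factors $f(\gamma_j)$, form two disjoint products $H_1$ and $H_2$ of $3r-3$ factors each, and bound the remaining $s-6r-1$ factors trivially. By \eqref{trivial},
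\[
|g(\gamma_1)\cdots g(\gamma_6)H_1H_2|\le\sum_{i=1}^3\sum_{k=1}^2|g(\gamma_{2i-1})g(\gamma_{2i})|^3|H_k|^2 .
\]
Corollary \ref{mean} applies to each of these six terms. The integral is therefore
\[
\ll P^{3/4+\eps}\cdot P^{s-6r-1}\cdot P^{3r+1/4-\tau+\eps}\ll P^{s-3r-\tau/2}.\qedhere
\]
\end{proof}

Choose $Q$ to be a sufficiently large constant. Then Lemmata \ref{major}, \ref{prune} and \ref{minor} show that, for all large $P$,
\[
N(P)\ge\oint G\dd\balp\ge\tfrac12\Delta P^{s-3r}.
\]
Every integral solution is a multiple of a primitive one. If there were only finitely many primitive solutions, we would have $N(P)\ll P$, which is impossible since $s-3r\ge4$. This proves Theorem \ref{main}.

We close by showing that, when $r\ge2$, the second bound in Lemma \ref{moments} need not be quoted. Put $U=\oint|g|^8\dd\theta$. Counting solutions gives $U\le\oint|f|^2|g|^6\dd\theta$. Use \eqref{weyl} and the sixth moment bound outside $\grM$, and use H\"older's inequality and Lemma \ref{onedim} on $\grM$. This gives $U\ll P^{19/4}+P^{5/4}U^{3/4}$, whence $U\ll P^5$. In Lemma \ref{prune} one may then take $t_1=\dots=t_6=8$ and $t=(s-6)/(r-3/4)$, which exceeds $9/2$ for $r\ge2$.

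\end{document}
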